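\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\iw}{\mathfrak i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gr}{Gr}
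\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Satake Isomorphism for Fusion Rings]
{Satake Isomorphism for Fusion Rings and Hecke Eigenforms on Surface Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\hat{\mathfrak g}$ be an affine Lie algebra that is not of type $A^{(2)}_{2n}$. We prove that the Hall-Littlewood deformation of its level $c$ fusion ring becomes, at $t=1/q$, an algebra of Hecke operators for principal bundles on a Kleinian singularity of type $A$ over $\mathbb F_q$. The periodic Macdonald spherical functions are the Hecke eigenforms, and the Bethe roots are their Satake parameters. For a split almost simple group $G$ this determines all unramified eigenforms on the singularity $xy=z^c$. They diagonalize the Hecke operators of every curve on the surface, they occur with multiplicity one, and they correspond to the conjugacy classes of homomorphisms from $\mathbb Z/c\mathbb Z$ to the Langlands dual group.
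\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The structure constants of the Hall-Littlewood polynomials count submodules over a discrete valuation ring \cite{mac:symmetric}. In arbitrary Lie type the corresponding statement is the Satake isomorphism, together with Macdonald's formula for the spherical functions of a $p$-adic group \cite{mac:spherical}. These polynomials also have a theory at finite level. Restricting them to the solutions of a system of Bethe equations produces a finite-dimensional algebra, which at $t=0$ is a Wess-Zumino-Witten fusion ring. In type $A$ this algebra goes back to van Diejen \cite{die} and Korff \cite{kor}. It was constructed for all affine Lie algebras other than $A_{2n}^{(2)}$ by van Diejen, Emsiz and Zurri\'an \cite{dez}, following \cite{de13}. The orthogonality relations of its natural basis were established recently in \cite{de26}.

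The introduction of \cite{dez} raises the problem of a geometric or representation-theoretic interpretation of this algebra, and points to connections with index theory on moduli of bundles \cite{tw,gp}. The aim of this paper is to give the interpretation that corresponds to the theorems of Hall, Satake and Macdonald: \emph{the deformed fusion ring is a Hecke algebra}. The discrete valuation ring has to be replaced by a singular local ring of dimension two, and the level records the singularity.

Let us describe the result first in type $A$. Put
\[
S=\F_q[[x,y,z]]/(xy-z^c),\qquad \fc=(y,z),\qquad t=1/q .
\]
A reflexive $S$-module of rank $n$ has the form $M=\bigoplus_{j\in\Z/c\Z}I_j^{\,n_j}$, where $I_j$ is the $j$th symbolic power of $\fc$ and $\sum n_j=n$. It can thus be viewed as a configuration of $n$ bosons on a ring of $c$ sites. The fiber of $M$ at $\fc$ is a vector space of dimension $n$ over the local field $K=\F_q((x))$. The preimage in $M$ of a hyperplane in this fiber is again reflexive. The hyperplanes carry a natural measure, and those for which one summand $I_j$ is replaced by $I_{j+1}$ turn out to have volume
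\begin{equation}\label{qboson}
\frac{1-t^{n_j}}{1-t}.
\end{equation}
This is the hopping amplitude of the periodic boson model of \cite{die,kor}, or equivalently the coefficient in the first affine Pieri rule \cite[Eq.~(1.2)]{dez}.

We prove this for all the affine Lie algebras in \cite{dez} and for Hecke modifications of every type (Theorem \ref{satake}). The fusion rings of the untwisted algebras that are not simply laced arise from quasi-split groups. The punctured spectrum of $S$ is a Dedekind scheme with infinitely many closed points, and each of them has its own Hecke operators. For split groups we show that these commute (Theorem \ref{commute}), and we find all their common eigenfunctions (Theorem \ref{spectrum}). The outcome has the shape of an unramified Langlands correspondence, in which the reality of the Bethe roots is the Ramanujan property at $\fc$. The proof also gives a Pieri rule with positive terms for every dominant weight (Theorem \ref{pieri}).

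Hecke operators attached to curves on a surface were introduced by Ginzburg, Kapranov and Vasserot \cite{gkv}. Our measure is a concrete version of the critical level measure of Braverman and Kazhdan \cite{bk}, which also underlies the analytic Langlands correspondence \cite{efk}. In \cite{bk} convergence is proved, as is commutativity for smooth curves transversal to a fixed curve on a smooth surface. The construction of common eigenfunctions is posed there as a problem, for the punctured formal neighborhood of a smooth projective curve. Our setting is the variant in which that curve is replaced by the exceptional chain of the singularity. The relation between bundles on this singularity and level $c$ weights of the dual group is familiar, cf.\ \cite{bf}, and lens spaces enter the physical approach to deformed Verlinde algebras in \cite{gp}. Our computation follows Casselman's reduction to rank one \cite{cas}, which Kapranov \cite{kap} extended to two-dimensional local fields. The resulting alcove walks are confined versions of those of Ram and Yip \cite{ry}.

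We treat only equal parameters $t_\alpha=t$. We do not compute the eigenvalues at primes other than $\fc$, and we do not address the comparison with \cite{tw}.

The main results are stated in Section \ref{sec2}. Section \ref{sec3} introduces the alcove walks, and Section \ref{sec4} uses them to make the Hecke operators and their eigenvalues explicit. The Hecke integrals are evaluated in Section \ref{sec5}, and Section \ref{sec6} matches the result with the Bethe Ansatz. The proofs are completed in Sections \ref{sec7} and \ref{sec8}.

\section{Affine Satake Isomorphism}\label{sec2}

\subsection{The deformed fusion ring}
Let $R_0$ be an irreducible reduced root system spanning a Euclidean space $V$. We write $\alpha_1,\ldots,\alpha_n$ for its simple roots, $\varphi$ for its highest root, $W_0$ for its Weyl group, $Q\subset P$ for its root and weight lattices, and $P^+$ for the dominant weights. Put $\alpha^\vee=2\alpha/\la\alpha,\alpha\ra$, and fix one of the two choices
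\[
m_\alpha=1\quad(\alpha\in R_0)\qquad\text{or}\qquad m_\alpha=\la\varphi,\varphi\ra/\la\alpha,\alpha\ra\quad(\alpha\in R_0).
\]
The second choice belongs to the untwisted affine Lie algebra of type $R_0$, and the first to its twisted counterpart. They agree if $R_0$ is simply laced. Let $m=\max m_\alpha$.

The vectors $\hat\alpha=\alpha^\vee/m_\alpha$ form a root system $\hat R_0$, with weight lattice $\hat P$ and half sum of positive roots $\hat\rho$. Define $\alpha_0\in R_0$ by requiring $-\hat\alpha_0$ to be the highest root of $\hat R_0$; then $m_{\alpha_0}=1$. For an integer $c>1$, the affine root system
\[
R=\{\alpha^\vee+m_\alpha ck\mid\alpha\in R_0,\ k\in\Z\}
\]
has simple roots $a_j=\alpha_j^\vee+c\,\delta_{j0}$, $0\le j\le n$. Its Weyl group $W$ is generated by the reflections $s_j(\lambda)=\lambda-a_j(\lambda)\alpha_j$. We set
\begin{gather*}
A_c=\{\lambda\in V\mid 0\le\la\lambda,\hat\alpha\ra\le c\ \ \forall\alpha\in R_0^+\},\qquad P_c=P\cap A_c,\\
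\hat P_c=\{\nu\in\hat P\mid0\le\la\nu,\alpha\ra\le c\ \ \forall\alpha\in R_0^+\}.
\end{gather*}

For $0<t<1$ and $\lambda\in P$ let
\begin{equation}\label{msf}
M_\lambda(\xi)=\sum_{w\in W_0}C(w\xi)e^{i\la w\xi,\lambda\ra},\qquad
C(\xi)=\prod_{\alpha\in R_0^+}\frac{1-te^{-i\la\xi,\alpha\ra}}{1-e^{-i\la\xi,\alpha\ra}} .
\end{equation}
One has $M_0=W_0(t):=\sum_{w\in W_0}t^{\ell(w)}$. Let $\theta:\mathbb R\to\mathbb R$ be the odd increasing continuous function with $e^{i\theta(s)}=(e^{is}-t)/(1-te^{is})$. The map
\[
\Xi(\xi)=c\,\xi+\sum_{\alpha\in R_0^+}\theta(\la\xi,\alpha\ra)\hat\alpha
\]
is the gradient of a strictly convex function and is a bijection of $V$. The \emph{nodes} $\xi_\nu$ are defined by
\begin{equation}\label{bethe}
\Xi(\xi_\nu)=2\pi(\hat\rho+\nu)\qquad(\nu\in\hat P_c).
\end{equation}
They lie in the open alcove $\{0<\la\xi,\alpha\ra<2\pi,\ \alpha\in R_0^+\}$, and the matrix $[M_\lambda(\xi_\nu)]_{\lambda\in P_c,\nu\in\hat P_c}$ is square and invertible \cite[Lemma 6.2, Theorem 2.2]{dez}.

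The \emph{deformed fusion ring} is the algebra $\mathcal C(\mathcal P_c)$ of complex functions on the set $\mathcal P_c$ of nodes. It has the basis $M_\lambda^{(c)}=M_\lambda|_{\mathcal P_c}$, $\lambda\in P_c$, with structure constants
\begin{equation}\label{sc}
M^{(c)}_\lambda M^{(c)}_\mu=\sum_{\kappa\in P_c}\mathrm c^{\kappa}_{\lambda,\mu}(t)M^{(c)}_\kappa .
\end{equation}
Reading the same matrix by columns, we get a basis of the functions on $P_c$:
\[
\Phi_\nu(\lambda)=M_\lambda(\xi_\nu)\qquad(\nu\in\hat P_c).
\]

\subsection{Hecke operators on a surface singularity}\label{sec:hecke}
Let $\F=\F_q$, and let $G$ be a split almost simple group over $\F$. Throughout, the characteristic of $\F$ is assumed not to divide the order of the absolute Weyl group of the group under consideration. The normalized Killing form on its Lie algebra $\g$ is then nondegenerate.

Let $S$ be a complete normal Gorenstein local $\F$-algebra of dimension two with residue field $\F$, and let $U$ be its punctured spectrum. By a \emph{bundle} we mean a Zariski locally trivial $G$-torsor on $U$. The set of isomorphism classes is denoted by $\Bun_G$.

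The residue field $K_\fp$ of a closed point $\fp\in U$ is a local field. Choose $X$ in the maximal ideal of $S$ such that $K_\fp$ is finite and separable over $\F((X))$. This gives a presentation $\mathcal O_\fp=K_\fp[[z]]$ of the completed local ring. A \emph{modification} of a bundle $\cE$ at $\fp$ is a bundle $\cE'$ identified with $\cE$ off $\fp$. After trivializing $\cE$ near $\fp$, the modifications form the set $G(K_\fp((z)))/G(\mathcal O_\fp)$. For a dominant cocharacter $\mu$, those \emph{of type $\mu$} form the $G(\mathcal O_\fp)$-orbit $\Gr^\mu_\fp(\cE)$ of $z^{-\mu}$, which is a $K_\fp$-analytic manifold.

Let $\fa$ and $\fa'$ be the completed stalks of $\ad\cE$ and $\ad\cE'$ at $\fp$. The tangent space of $\Gr^\mu_\fp(\cE)$ at $\cE'$ is
\[
\fa/(\fa\cap\fa')=(\fa+\fa')/\fa' .
\]
With $\Lambda=\Gamma(U\setminus\{\fp\},\ad\cE)$, these two descriptions provide two compact open subgroups of the tangent space:
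\begin{equation}\label{Qpm}
Q_-=\text{image of }\Lambda\cap\fa,\qquad Q_+=\text{image of }\Lambda\cap(\fa+\fa').
\end{equation}

\begin{definition}\label{def:hecke}
Give each tangent space the Haar measure with $\vol(Q_-)\vol(Q_+)=1$, and let $dm_\cE$ be the resulting measure on $\Gr^\mu_\fp(\cE)$. The Hecke operator of type $\mu$ at $\fp$ is
\[
(T_{\fp,\mu}\phi)(\cE)=\int_{\Gr^\mu_\fp(\cE)}\phi(\cE')\,dm_\cE(\cE').
\]
\end{definition}

Both the density and the class of $\cE'$ are locally constant. Indeed, $\cE$ is a modification of the trivial bundle at finitely many points other than $\fp$. So $\operatorname{Aut}\cE$ contains the congruence subgroup of $G(S)$ for an ideal not contained in $\fp$. This subgroup has open image in each $G(\mathcal O_\fp/z^k)$, and hence open orbits. The same argument applies at two points simultaneously.

\begin{theorem}[Commutativity]\label{commute}
The measures $dm_\cE$ are finite. For distinct closed points $\fp,\fp'\in U$ and every function $\phi\ge0$ on $\Bun_G$, one has
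\[
T_{\fp,\mu}T_{\fp',\mu'}\phi=T_{\fp',\mu'}T_{\fp,\mu}\phi .
\]
\end{theorem}

\subsection{The Satake isomorphism}\label{sec:satake}
Let $\mathbf G$ be a split adjoint simple group with a pinned automorphism $\sigma$ of order $m$, chosen as follows. If $m=1$, then $\mathbf G$ has root system $R_0^\vee$. If $m>1$ and $R_0$ is of type $B_n$, $C_n$, $F_4$ or $G_2$, then $\mathbf G$ is of type $A_{2n-1}$, $D_{n+1}$, $E_6$ or $D_4$, respectively.

Assume that $\F$ contains a primitive $m$th root of unity $\zeta$. Let $\sigma$ act on
\[
\tilde S=\F[[x,y,z]]/(xy-z^c)\qquad\text{by}\qquad(x,y,z)\mapsto(\zeta x,\zeta^{-1}y,z),
\]
and put
\[
S=\tilde S^\sigma=\F[[X,Y,z]]/(XY-z^{mc}),\qquad X=x^m,\quad Y=y^m,\quad \fc=(Y,z).
\]
The action is free off the closed point. Hence $\mathbf G$ descends to a quasi-split group $G$ over $U$, with relative root system $R_0^\vee$. We have $U\setminus\{\fc\}=\operatorname{Spec}S[1/Y]$ and $\mathcal O_\fc=K[[z]]$, where $K=\F((X))$. The cocharacter lattice of a maximal split torus over $K$ is $P$.

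A \emph{marked bundle} is a bundle with a trivialization off $\fc$, given up to the action of $G^{\rm sc}(S[1/Y])$, where $G^{\rm sc}$ is the simply connected cover. (Without the marking, weights related by certain symmetries of the affine Dynkin diagram would be identified.) Modifications at $\fc$ inherit the marking. So Definition \ref{def:hecke} gives operators $T_\mu=T_{\fc,\mu}$, $\mu\in P^+$, on functions of marked bundles. Let $\cE_\lambda$ be the modification of the trivial bundle by $z^{-\lambda}$.

\begin{theorem}[Satake Isomorphism]\label{satake}
Let $t=1/q$.
\begin{itemize}
\item[(i)] The map $\lambda\mapsto\cE_\lambda$ is a bijection from $P_c$ onto the set of isomorphism classes of marked bundles.
\item[(ii)] The integrals $T_\mu$ converge, and
\[
T_\mu\Phi_\nu=E_\mu(\xi_\nu)\,\Phi_\nu\qquad(\mu\in P^+,\ \nu\in\hat P_c).
\]
Here $\{E_\mu\}$ is the basis of $\C[P]^{W_0}$ given by Eq.~\eqref{Emu} below. It does not depend on $c$, and it is evaluated by $e^\lambda(\xi)=e^{i\la\xi,\lambda\ra}$.
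\item[(iii)] The span $\mathcal H$ of the $T_\mu$ is a commutative algebra. Taking eigenvalues is an isomorphism of algebras
\[
\mathcal S:\mathcal H\longrightarrow\mathcal C(\mathcal P_c).
\]
\item[(iv)] For $\mu\in P_c$ there is a unique $H_\mu\in\mathcal H$ with $(H_\mu\phi)(\cE_0)=W_0(t)\phi(\cE_\mu)$ for all $\phi$. It satisfies
\[
\mathcal S(H_\mu)=M^{(c)}_\mu,\qquad (H_\mu\phi)(\cE_\lambda)=\sum_{\kappa\in P_c}\mathrm c^\kappa_{\lambda,\mu}(t)\,\phi(\cE_\kappa).
\]
\end{itemize}
\end{theorem}

Part (iv) is the analog of Macdonald's formula. It shows that the Hecke algebra determines the fusion ring together with its basis.

\subsection{The unramified spectrum}
Now let $m=1$, so that $S=\F[[x,y,z]]/(xy-z^c)$. Let $G$ be any split almost simple group with root system $R_0^\vee$, and let $Q\subset L\subset P$ be its cocharacter lattice. The dual lattice $L^*\subset\hat P$ is the cocharacter lattice of the complex Langlands dual group $G^\vee$. For $\nu\in L^*$, let $\psi_\nu:\Z/c\Z\to G^\vee$ send $1$ to $\nu(e^{2\pi i/c})$.

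\begin{theorem}[Spectrum]\label{spectrum}
The space of functions on $\Bun_G$ has a basis of common eigenfunctions of all the operators $T_{\fp,\mu}$, where $\fp$ runs through the closed points of $U$ and $\mu\in L\cap P^+$. Each joint eigenspace is a line.

The eigenfunctions are the multiples of
\[
\cE_\lambda\mapsto M_\lambda(\xi_\nu)\qquad(\lambda\in P_c\cap L),
\]
with $\nu\in\hat P_c\cap L^*$ and $t=1/q$. Assigning $\psi_\nu$ to this function is a bijection from the set of eigenlines onto the set of conjugacy classes of homomorphisms $\Z/c\Z\to G^\vee$. The eigenvalue of $T_{\fc,\mu}$ is the value of $E_\mu$ at the element $e^{i\xi_\nu}$ of the compact torus of $G^\vee$.
\end{theorem}

\begin{remark}
For $c$ prime to $q$, the geometric fundamental group of $U$ is cyclic of order $c$. The Satake parameter $e^{i\xi_\nu}$ is a deformation of $\psi_\nu(1)$. Indeed, $\theta\to\pi$ on $(0,2\pi)$ as $t\to1$. So on the closed alcove the convex function minimized by $\xi_\nu$ converges uniformly to $\frac c2\la\xi,\xi\ra-2\pi\la\nu,\xi\ra$, and $\xi_\nu\to2\pi\nu/c$.
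\end{remark}

\section{The extended affine Weyl group}\label{sec3}

Besides $R$ we need the finer affine root system $R_0^\vee+\Z\supset R$. Its simple roots are $b_i=\beta_i^\vee+\delta_{i0}$, where $\beta_i=\alpha_i$ for $i>0$ and $-\beta_0^\vee$ is the highest root of $R_0^\vee$. Let $r_0,\ldots,r_n$ be the corresponding reflections, and let $B$ be the open alcove on which all $b_i$ are positive. The extended affine Weyl group $\tilde W=W_0\ltimes P$ contains $W$. We write $\tau_\lambda$ for the translation by $\lambda$, and $w'\in W_0$ for the linear part of $w\in\tilde W$; see \cite[Chapter 2]{mac:affine} for background.

The set
\[
\cA=\{w\in\tilde W\mid wB\subset A_c\}
\]
represents the cosets $W\backslash\tilde W$, and $w\mapsto w(0)$ maps it onto $P_c$. For $w\in\cA$ one has $wr_i\notin\cA$ if and only if $wb_i=a_j$ for some $j$.

For $\mu\in P^+$ let $\mu_-$ be the antidominant weight in $W_0\mu$. The translation $\tau_{\mu_-}$ is the shortest element of $\tau_{\mu_-}W_0$. Fix a reduced expression
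\begin{equation}\label{red}
\tau_{\mu_-}=r_{i_1}\cdots r_{i_l}\,\pi\qquad(\pi B=B),
\end{equation}
and put $w_k=r_{i_1}\cdots r_{i_k}$. The roots $w_{k-1}b_{i_k}$, $1\le k\le l$, are exactly the $a\in R_0^\vee+\Z$ with $a(0)\ge0>a(\mu_-)$. Their gradients are positive roots, so
\begin{equation}\label{chik}
\chi_k:=t^{\la\hat\rho,\,w_{k-1}'\hat\beta_{i_k}^\vee\ra}\in(0,t]\qquad(1\le k\le l).
\end{equation}

A \emph{walk} of type $\mu$ is a sequence $p=(p_0,\ldots,p_l)$ in $\tilde W$ with $p_k\in\{p_{k-1},p_{k-1}r_{i_k}\}$. Its endpoint is $\operatorname{end}(p)=p_l\pi(0)\in P$. The step $k$ is a \emph{fold} if $p_k=p_{k-1}$. The walk is \emph{confined} if all $p_k$ lie in $\cA$. A fold of a confined walk is \emph{forced} if $p_{k-1}r_{i_k}\notin\cA$.

Finally, let $\epsilon(\alpha)=0$ for $\alpha\in R_0^+$ and $\epsilon(\alpha)=1$ for $\alpha\in -R_0^+$. In particular $\epsilon(\alpha_j)=\delta_{j0}$.

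\section{Hecke matrices and Pieri rules}\label{sec4}

The weight of a walk is
\begin{equation}\label{wt}
\wt(p)=t^{(\ell(p_l'\pi')-\ell(p_0'))/2}\prod_{\text{folds }k}t^{-1/2}\,\chi_k^{\epsilon(p_k'\beta_{i_k})}\,\frac{1-t}{1-\chi_k}.
\end{equation}
For a confined walk, $\wt_c(p)$ is defined by the same formula, with the numerator $1-t$ replaced by $1-t\chi_k$ at each forced fold. All these weights are positive. The eigenvalue polynomials in Theorem \ref{satake} are
\begin{equation}\label{Emu}
E_\mu=\sum_{p:\ p_0=1}\wt(p)\,e^{\operatorname{end}(p)},
\end{equation}
where the sum is over all walks of type $\mu$ that start at the identity.

\begin{proposition}[Hecke Matrices]\label{matrix}
Let $t=1/q$ and $\mu\in P^+$. For $w\in\cA$ and $\lambda=w(0)$ one has
\[
(T_\mu\phi)(\cE_\lambda)=\sum_{p\text{ \rm confined},\ p_0=w}\wt_c(p)\,\phi(\cE_{\operatorname{end}(p)}).
\]
\end{proposition}

\begin{theorem}[Pieri Rule]\label{pieri}
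Let $0<t<1$ and $\mu\in P^+$. Then $E_\mu$ is $W_0$-invariant. It equals the orbit sum of $e^\mu$ plus a combination of orbit sums that are lower in the dominance order. For $w\in\cA$, $\lambda=w(0)$ and $\xi\in\mathcal P_c$ one has
\[
E_\mu(\xi)\,M_\lambda(\xi)=\sum_{p\text{ \rm confined},\ p_0=w}\wt_c(p)\,M_{\operatorname{end}(p)}(\xi).
\]
\end{theorem}

\begin{remark}
For minuscule $\mu$ the polynomial $E_\mu$ is the orbit sum. The matrix entries of $T_\mu$ are then the Pieri coefficients of \cite[Theorem 2.4]{dez}, which gives Eq.~\eqref{qboson}. For example, in type $A_1$ we have $P_c=\{0,\ldots,c\}$, $l=1$ and $\chi_1=t$, and Proposition \ref{matrix} reads
\[
(T_1\phi)(\lambda)=\begin{cases}(1+t)\phi(1)&\lambda=0,\\ \phi(\lambda-1)+\phi(\lambda+1)&0<\lambda<c,\\ (1+t)\phi(c-1)&\lambda=c.\end{cases}
\]
For $m=1$, Eq.~\eqref{Emu} is the formula of Ram and Yip \cite{ry} for a Macdonald polynomial whose first parameter equals $1$. We will not use this identification.
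\end{remark}

\begin{remark}
By \cite[Theorem 3.4]{de26}, the $\Phi_\nu$ are orthogonal for the weights $1/W_\lambda(t)$, where $W_\lambda(t)$ is the Poincar\'e polynomial of the stabilizer of $\lambda$ in $W$. Their squared norms are given by Gaudin's determinant. In view of Theorem \ref{satake}, this determinant plays the role of a Petersson norm.
\end{remark}

\section{Intertwining integrals}\label{sec5}

In this section $t=1/q$. We prove Theorem \ref{satake}(i) and Proposition \ref{matrix}.

\subsection{Double cosets}
Let $\cG=G(K((z)))$ and $\cG_0=G(K[[z]])$, and let $\cK\subset\cG$ be the image of $G^{\rm sc}(S[1/Y])$. The classes of marked bundles form the set $\cK\backslash\cG/\cG_0$. Since $y=z^c/x$, we have
\begin{equation}\label{ring}
\tilde S[1/y]=\Bigl\{\sum f_{jk}x^jz^k\in\F((x))((z))\ \Big|\ f_{jk}=0\text{ unless }cj+k\ge0\Bigr\}.
\end{equation}

We use the standard structure of a quasi-split group \cite{bt}. To $a=\alpha^\vee+k$ belong a root space $\g_a\cong K_\alpha z^k$ and a root subgroup $u_a:K_\alpha\to\cG$, where $K_\alpha=\F((x^{m_\alpha}))$. The field $K_\alpha$ carries its normalized valuation $\val$, and the Haar measure for which its ring of integers has volume one. The maps $u_{\pm a}$ extend to a homomorphism $SL_2(K_\alpha)\to\cG$. We denote the images of $\operatorname{diag}(f,f^{-1})$ and $\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$ by $h_\alpha(f)$ and $\dot r_a$, and abbreviate $u_i=u_{b_i}$, $\dot r_i=\dot r_{b_i}$.

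Let $\mathsf T$ be the maximal torus of the pinning, and let $I=\mathsf T(K)I_+\subset\cG_0$ be the Iwahori subgroup with pro-unipotent radical $I_+$. The $\dot r_a$ and $\dot\tau_\lambda=z^{-\lambda}$ generate lifts $\dot w$ of the elements of $\tilde W$, unique up to $\mathsf T(\F)$. The map $\Ad(\dot w):\g_a\to\g_{wa}$ preserves valuations. The group $\cG$ is generated by $I$ and these lifts, and $I\dot r_iI=u_i(K_{\beta_i})\dot r_iI$.

The $x$-adic valuation gives a homomorphism $H:\mathsf T(K)\to V$. The modulus of $\Ad(h)$ on $\g_{\alpha^\vee+k}$ is $t^{\la H(h),\hat\alpha\ra}$, and $H(h_\alpha(f))=\val(f)\,\hat\alpha^\vee$.

For $a=\alpha^\vee+k$ put
\[
\kappa_a=\lceil-k/(m_\alpha c)\rceil .
\]
By Eq.~\eqref{ring}, the module $\Lambda=\g(S[1/Y])$ meets $\g_a$ in the elements of valuation at least $\kappa_a$, and $u_a(f)\in\cK$ if $\val f\ge\kappa_a$. The sum $\kappa_a+\kappa_{-a}$ equals $0$ for $a\in R$ and $1$ otherwise. In $SL_2$ one has
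\[
u_i(f)\dot r_i=u_{-b_i}(f^{-1})\,h_{\beta_i}(-f)\,u_i(-f^{-1}).
\]
For $w\in\tilde W$ and $a=wb_i$ it follows that
\begin{equation}\label{rankone}
\dot w\,u_i(f)\dot r_i\in\begin{cases}\cK\,\dot w\dot r_i&\text{if }\val f\ge\kappa_a,\\ \cK\,\dot w\,h_{\beta_i}(-f)I_+&\text{if }\val f<\kappa_a.\end{cases}
\end{equation}
Moreover, if $a\in R$ has gradient $\alpha^\vee$ and $\val f=\kappa_a$, then
\begin{equation}\label{wall}
\dot r_a\,h_\alpha(f)^{-1}=u_a(f)u_{-a}(-f^{-1})u_a(f)\in\cK .
\end{equation}

\begin{lemma}\label{cosets}
One has $\cG=\bigcup_{w\in\cA}\cK\dot wI$ and $\cG=\bigsqcup_{\lambda\in P_c}\cK z^{-\lambda}\cG_0$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{rankone}, the set $\bigcup_{w\in\tilde W}\cK\dot wI$ is stable under right multiplication by the $\dot r_i$. It is also stable under $I$ and under the lifts of the elements of length zero, so it equals $\cG$. By Eq.~\eqref{wall}, $\cK\dot wI$ depends only on $Ww$. This proves both decompositions, except for disjointness.

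Suppose that $k=z^{-\lambda}gz^{\lambda'}$ with $k\in\cK$, $g\in\cG_0$ and $\lambda,\lambda'\in P_c$. Substitute $x=\mathsf x^c$, $y=\mathsf y^c$, $z=\mathsf{xy}$. Then
\[
\mathsf y^{\lambda}k\,\mathsf y^{-\lambda'}=\mathsf x^{-\lambda}g\,\mathsf x^{\lambda'}.
\]
The left side has entries in $\F[[\mathsf x]]((\mathsf y))$, and the right side has entries in $\F((\mathsf x))[[\mathsf y]]$. So both lie in $\mathbf G(\F[[\mathsf x,\mathsf y]])$. Setting $\mathsf x=0$, we obtain $k_0\in\mathbf G^{\rm sc}(\F((y)))^\sigma$ with
\[
k_0\,\mathsf y^{-\lambda'}\in\mathsf y^{-\lambda}\,\mathbf G(\F[[\mathsf y]]).
\]
Thus $k_0$ maps the point $\lambda'$ of the standard apartment of the building of $\mathbf G(\F((\mathsf y)))$ to the point $\lambda$. The building of $\mathbf G^{\rm sc}(\F((y)))^\sigma$ embeds equivariantly in this building, with apartment $V$ and affine root system $R$. For a simply connected group, a closed alcove meets each orbit exactly once \cite{bt}. Hence $\lambda=\lambda'$.
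\end{proof}

This proves Theorem \ref{satake}(i).

\subsection{Factorization of the measure}
Let $\g_0$ and $\iw$ be the Lie algebras of $\cG_0$ and $I$, and let $\iw_i=\iw\oplus\g_{-b_i}$. Call a subspace of $\g(K((z)))$ \emph{standard} if it is obtained from $\iw$ by adding and removing finitely many root spaces $\g_a$. For standard subspaces $\fm\supset\fm'$, the quotient is a finite sum of root spaces and carries the product measure. For $g\in\cG$ put
\[
v_g(\fm:\fm')=\vol\bigl(\text{image of }\Ad(g)^{-1}\Lambda\cap\fm\text{ in }\fm/\fm'\bigr).
\]
This is multiplicative in chains. It therefore extends to all pairs of standard subspaces, with $v_g(\fm:\fm')v_g(\fm':\fm'')=v_g(\fm:\fm'')$. It is left $\cK$-invariant in $g$, and $v_{g\dot w}(\fm:\fm')=v_g(w\fm:w\fm')$. The functions
\[
N(g)=v_g(\g_0:\iw),\qquad N_i(g)=v_g(\iw_i:\iw)
\]
are right $I_+$-invariant, and for $h\in\mathsf T(K)$
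\begin{equation}\label{Nh}
N(gh)=t^{2\la H(h),\hat\rho\ra}N(g),\qquad N_i(gh)=t^{\la H(h),\hat\beta_i\ra}N_i(g).
\end{equation}
Define the intertwining integrals
\begin{equation}\label{Ji}
(J_iF)(g)=t^{-1/2}\int_{K_{\beta_i}}F(gu_i(f)\dot r_i)\Bigl(\frac{N_i(g)}{N_i(gu_i(f)\dot r_i)}\Bigr)^{1/2}df .
\end{equation}

\begin{lemma}\label{factor}
Let $\phi\ge0$ be a function on $\cK\backslash\cG/\cG_0$, and put $F(g)=\phi(g\dot\pi)N(g\dot\pi)^{1/2}$. Then
\[
(T_\mu\phi)(g)=N(g)^{-1/2}(J_{i_1}\cdots J_{i_l}F)(g).
\]
\end{lemma}

\begin{proof}
Write $\tau=\tau_{\mu_-}$, and let $U_\tau\subset I_+$ be the product of the root subgroups with $a(0)\ge0>a(\mu_-)$. The map $u\mapsto gu\dot\tau\cG_0$ parametrizes the open Iwahori cell in the space of modifications of $g\cG_0$ of type $\mu$. The other cells have smaller dimension, and hence measure zero. By means of $\Ad(gu)$ we identify $\fa$ with $\g_0$, $\fa'$ with $\tau\g_0$, and the tangent space with $\operatorname{Lie}U_\tau$. With respect to the product Haar measure $du$, the density of $dm_\cE$ is then $(\vol Q_-\vol Q_+)^{-1/2}$.

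Pair two elements of $\g(K((z)))$ by taking the coefficient of $x^0z^{-1}$ in their Killing product. This pairing is $\cG$-invariant, and $\fa$, $\fa'$ are their own annihilators. So is $\Lambda$, since exactly one of the monomials $x^jz^k$ and $x^{-j}z^{-1-k}$ belongs to the ring \eqref{ring}. Therefore $(\fa+\fa')/\fa'$ is dual to $\fa'/(\fa\cap\fa')$, and the annihilator of $Q_+$ is the image $Q'$ of $\Lambda\cap\fa'$.

The space $\g_a$ is paired with $\g_{-a-1}$, and the annihilator of the ring of integers is the maximal ideal. Hence $\vol Q_+\vol Q'=t^l$, and the density equals
\[
t^{-l/2}(\vol Q_-/\vol Q')^{-1/2}=t^{-l/2}\,v_{gu}(\g_0:\tau\g_0)^{-1/2}.
\]

Now put $g_0=g$ and $g_k=g_{k-1}u_{i_k}(f_k)\dot r_{i_k}$. The equation $gu\dot\tau=g_l\dot\pi$, with compatible lifts, defines coordinates on $U_\tau$ with $du=df_1\cdots df_l$. One has $gu\dot w_k\in g_kI_+$. Since $w_{k-1}\iw_{i_k}=w_k\iw_{i_k}$, the chain $\g_0,\iw,w_1\iw,\ldots,w_l\iw=\tau\iw,\tau\g_0$ gives
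\[
v_{gu}(\g_0:\tau\g_0)=\frac{N(g)}{N(g_l\dot\pi)}\prod_{k=1}^l\frac{N_{i_k}(g_k)}{N_{i_k}(g_{k-1})}.
\]
The lemma follows by Tonelli's theorem.
\end{proof}

\subsection{The integral in rank one}
For $\gamma\in V$, let $\mathcal F_\gamma$ be the space of functions on $\cK\backslash\cG/I_+$ with $F(gh)=t^{\la\gamma,H(h)\ra}F(g)$ for $h\in\mathsf T(K)$. For such a function $F(w):=F(\dot w)$ does not depend on the lift. Put
\[
d=t^{-1/2}-t^{1/2}.
\]
For $0<\chi<1$ define an operator on functions on $\cA$ by
\begin{equation}\label{Di}
(D_i^\chi F)(w)=\frac{d\,\chi^{\epsilon}}{1-\chi}F(w)+\begin{cases}F(wr_i)&\text{if }wr_i\in\cA,\\ t^{1/2}\chi^{\epsilon}F(w)&\text{if }wr_i\notin\cA,\end{cases}
\end{equation}
where $\epsilon=\epsilon(w'\beta_i)$.

\begin{lemma}\label{integral}
Let $F\in\mathcal F_\gamma$, and suppose that $\chi=t^{-\la\gamma,\hat\beta_i^\vee\ra}<1$. Then $J_iF$ converges absolutely and belongs to $\mathcal F_{r_i'\gamma}$. Its restriction to $\cA$ is $D_i^\chi(F|_\cA)$.
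\end{lemma}

\begin{proof}
Right multiplication of $g$ by an element of $I_+$ translates the variable $f$ in Eq.~\eqref{Ji}. Right multiplication by $h\in\mathsf T(K)$ rescales $f$ and moves $\dot r_i^{-1}h\dot r_i$ to the right. By Eq.~\eqref{Nh}, the Jacobian cancels against the change of the square root. This gives the required equivariance. By Lemma \ref{cosets} it remains to evaluate the integral at $g=\dot w$, $w\in\cA$.

Let $a=wb_i$, with gradient $\alpha^\vee$. We have $N_i(\dot w)=t^{\kappa_{-a}}$ and $N_i(\dot w\dot r_i)=t^{\kappa_a}$. Split the integral according to Eq.~\eqref{rankone}. The set $\val f\ge\kappa_a$ has volume $t^{\kappa_a}$. For $k<\kappa_a$ the set $\val f=k$ has volume $(1-t)t^k$, and the integrand on it is $t^{-k}\chi^{-k}F(w)$. Summing the geometric series gives
\[
(J_iF)(w)=t^{(\kappa_a+\kappa_{-a}-1)/2}F(wr_i)+\frac{d\,\chi^{1-\kappa_a}}{1-\chi}F(w).
\]

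We have $\kappa_a=\lceil s/c\rceil$, where $s$ is the value of $\la\cdot,\hat\alpha\ra$ on the hyperplane $a=0$. This hyperplane bounds the alcove $wB\subset A_c$, on which $a$ is positive. So $0\le s<c$ if $\alpha>0$, and $-c\le s<0$ if $\alpha<0$.

If $a\notin R$, then $\kappa_a=1-\epsilon$ and $\kappa_a+\kappa_{-a}=1$. This is the first case of Eq.~\eqref{Di}. If $a\in R$, then $\kappa_a=-\kappa_{-a}=-\epsilon$, and Eq.~\eqref{wall} gives $F(wr_i)=\chi^\epsilon F(w)$. The coefficient of $F(w)$ becomes
\[
\chi^\epsilon\Bigl(t^{-1/2}+\frac{d\chi}{1-\chi}\Bigr)=\chi^\epsilon\Bigl(t^{1/2}+\frac d{1-\chi}\Bigr)=t^{-1/2}\chi^\epsilon\,\frac{1-t\chi}{1-\chi},
\]
which is the second case.
\end{proof}

\begin{proof}[Proof of Proposition \ref{matrix}]
By linearity we may take $\phi\ge0$. The function $F$ of Lemma \ref{factor} lies in $\mathcal F_{\pi'\hat\rho}$. Since the product \eqref{red} is a translation, $J_{i_k}$ is applied to an element of $\mathcal F_\gamma$ with $\gamma=(w_k')^{-1}\hat\rho$. The corresponding value of $\chi$ is the number $\chi_k<1$ of Eq.~\eqref{chik}. So Lemma \ref{integral} applies at each step.

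Next let $w\in\cA$ and $\lambda=w(0)$. We have $N(\dot w)=\prod t^{\lceil\la\lambda,\hat\alpha\ra/c\rceil}$, where $\alpha$ runs through $-w'R_0^+$. For these roots, $\la\lambda,\hat\alpha\ra$ exceeds the values of $\hat\alpha$ on $wB$. It therefore lies in $(0,c]$ if $\alpha>0$, and in $(-c,0]$ if $\alpha<0$. Hence $N(\dot w)=t^{\ell(w')}$, and
\begin{equation}\label{TD}
(T_\mu\phi)(\cE_\lambda)=t^{-\ell(w')/2}\bigl(D_{i_1}^{\chi_1}\cdots D_{i_l}^{\chi_l}F\bigr)(w),\qquad F(w)=t^{\ell(w'\pi')/2}\phi(\cE_{w\pi(0)}).
\end{equation}
Expanding the product of operators gives the sum over confined walks.
\end{proof}

\section{Exchange relations}\label{sec6}

Let $0<t<1$ be arbitrary. We show that, when paired with a Bethe wave function, a confined walk can be replaced by a free one. The relations below are a form of the intertwining relations for Cherednik's double affine Hecke algebra, cf.\ \cite{mac:affine}; we verify them directly.

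Let $W$ act on $\C[P]$ by $s_je^\lambda=e^{s_j\lambda}$, and put
\[
\hat T_jf=t^{1/2}s_jf-d\,\frac{f-s_jf}{1-e^{\alpha_j}}\qquad(0\le j\le n).
\]
The definition gives $\hat T_j^2=1-d\,\hat T_j$ and $\hat T_je^{\alpha_j}=e^{-\alpha_j}\hat T_j+d(1+e^{-\alpha_j})$ as operators. Hence
\begin{equation}\label{hecke}
\hat T_j^2=1-d\,\hat T_j,\qquad \hat T_je^{\alpha_j}\hat T_j=e^{-\alpha_j}+d\,\hat T_j .
\end{equation}

For $\xi\in\mathcal P_c$, define a linear form $\la\cdot\ra_\xi$ on $\C[P]$ by $\la e^\lambda\ra_\xi=M_\lambda(\xi)$, $\lambda\in P$. The operator $t^{1/2}\hat T_j$ is the transpose of the integral-reflection operator $T_j$ of \cite[Proposition 5.1]{dez}. By Proposition 6.1 and the proof of Proposition 6.3 in \cite{dez}, the function $\lambda\mapsto M_\lambda(\xi)$ on $P$ is an eigenfunction of $T_0,\ldots,T_n$ with eigenvalue $t$. Thus
\begin{equation}\label{boundary}
\la\hat T_jf\ra_\xi=t^{1/2}\la f\ra_\xi\qquad(f\in\C[P],\ 0\le j\le n).
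\end{equation}
The Bethe equations enter through the case $j=0$.

For $\gamma\in V$ put $\eta_j^\gamma(w)=t^{-\delta_{j0}\la w'\gamma,\hat\alpha_j^\vee\ra}$. Let $\mathcal X_\gamma$ be the space of maps $f:\tilde W\to\C[P]$ such that $f(\tau_\lambda w)=e^\lambda f(w)$ for $\lambda\in P$, and such that for $0\le j\le n$
\begin{equation}\label{exchange}
f(s_jw)=\eta_j^\gamma(w)\,\hat T_jf(w)\qquad\text{whenever }0<a_j<1\text{ on }wB .
\end{equation}
If $f\in\mathcal X_\gamma$ and $\pi B=B$, then $w\mapsto f(w\pi)$ belongs to $\mathcal X_{\pi'\gamma}$. We will use the identity
\begin{equation}\label{eps}
\epsilon(s_j'\alpha)-\epsilon(\alpha)=-\delta_{j0}\la\hat\alpha,\hat\alpha_j^\vee\ra\qquad(\alpha\ne\pm\alpha_j).
\end{equation}
For $j>0$ it says that a simple reflection permutes the other positive roots. For $j=0$ it holds because a positive root other than the highest one pairs with the coroot of the highest root to $0$ or $1$, and is made negative exactly in the second case.

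\begin{lemma}\label{start}
The map $f_0(w)=t^{\ell(w')/2}e^{w(0)}$ belongs to $\mathcal X_{\hat\rho}$.
\end{lemma}

\begin{proof}
Let $w=\tau_\lambda u$ with $u\in W_0$. By Eq.~\eqref{eps} and $\sum_{\alpha>0}\sgn(u^{-1}\alpha)\hat\alpha=2u\hat\rho$, we have
\[
\ell(s_j'u)-\ell(u)=\sum_{\alpha>0,\ s_j'\alpha<0}\sgn(u^{-1}\alpha)=\sgn(u^{-1}\alpha_j)-2\delta_{j0}\la u\hat\rho,\hat\alpha_j^\vee\ra .
\]
So Eq.~\eqref{exchange} amounts to $\hat T_je^\lambda=t^{\sgn(u^{-1}\alpha_j)/2}e^{s_j\lambda}$. If $0<a_j<1$ on $wB$, then either $a_j(\lambda)=0$ and $u^{-1}\alpha_j>0$, or $a_j(\lambda)=1$ and $u^{-1}\alpha_j<0$. In both cases the equality follows from the definition of $\hat T_j$.
\end{proof}

The free counterpart of the operator \eqref{Di} is
\[
(\tilde D_i^\chi f)(w)=f(wr_i)+\frac{d\,\chi^{\epsilon(w'\beta_i)}}{1-\chi}f(w)\qquad(w\in\tilde W).
\]

\begin{lemma}\label{step}
Let $f\in\mathcal X_\gamma$, and suppose that $\chi=t^{-\la\gamma,\hat\beta_i^\vee\ra}<1$. Then $\tilde D_i^\chi f\in\mathcal X_{r_i'\gamma}$. For $\xi\in\mathcal P_c$ one has
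\[
\la\tilde D_i^\chi f\ra_\xi\big|_{\cA}=D_i^\chi\bigl(\la f\ra_\xi|_{\cA}\bigr).
\]
\end{lemma}

\begin{proof}
The map $g=\tilde D_i^\chi f$ is clearly equivariant for translations. Fix $j$ and $w$ with $0<a_j<1$ on $wB$. Write
\[
\delta=\delta_{j0},\qquad\eta=\eta_j^\gamma,\qquad\alpha=w'\beta_i,\qquad\varrho=d/(1-\chi),
\]
so that $\varrho-d=\varrho\chi$. Since $\eta_j^{r_i'\gamma}(w)=\eta(wr_i)$, we must show that
\begin{equation}\label{goal}
g(s_jw)=\eta(wr_i)\,\hat T_jg(w).
\end{equation}
There are three cases.

$(A)$ Let $\alpha\ne\pm\alpha_j$. Then $0<a_j<1$ on $wr_iB$ as well, so
\[
g(s_jw)=\eta(wr_i)\hat T_jf(wr_i)+\varrho\,\chi^{\epsilon(s_j'\alpha)}\eta(w)\hat T_jf(w).
\]
By Eq.~\eqref{eps} we have $\eta(wr_i)/\eta(w)=\chi^{-\delta\la\hat\alpha,\hat\alpha_j^\vee\ra}=\chi^{\epsilon(s_j'\alpha)-\epsilon(\alpha)}$. This gives Eq.~\eqref{goal}.

$(B)$ Let $wb_i=a_j$. Then $wr_i=s_jw$ and $\eta(w)=\chi^\delta=\eta(wr_i)^{-1}$. Hence
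\[
g(w)=\chi^\delta(\hat T_j+\varrho)f(w),\qquad g(s_jw)=(1+\varrho\chi\hat T_j)f(w).
\]
Now Eq.~\eqref{goal} follows from the first relation in Eq.~\eqref{hecke}.

$(C)$ Let $wb_i=1-a_j$. Then $wr_i=\tau_{\alpha_j}s_jw$ and $s_jwr_i=\tau_{-\alpha_j}w$, while $\eta(w)=\chi^{-\delta}=\eta(wr_i)^{-1}$. Hence
\[
g(w)=\chi^{-\delta}(e^{\alpha_j}\hat T_j+\varrho\chi)f(w),\qquad g(s_jw)=(e^{-\alpha_j}+\varrho\hat T_j)f(w).
\]
Now Eq.~\eqref{goal} follows from the second relation in Eq.~\eqref{hecke}.

For the last assertion, let $w\in\cA$. If $wr_i\in\cA$, the two formulas agree term by term. Otherwise $wb_i=a_j$ for some $j$, and $f(wr_i)=\chi^{\delta_{j0}}\hat T_jf(w)$ as in case $(B)$. By Eq.~\eqref{boundary} we get $\la f(wr_i)\ra_\xi=t^{1/2}\chi^{\epsilon(\alpha_j)}\la f(w)\ra_\xi$. This is the second case of Eq.~\eqref{Di}.
\end{proof}

\section{Proof of Theorems \ref{pieri} (Pieri Rule) and \ref{satake} (Satake Isomorphism)}\label{sec7}

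Put
\[
f_\mu=\tilde D_{i_1}^{\chi_1}\cdots\tilde D_{i_l}^{\chi_l}\bigl(f_0(\,\cdot\,\pi)\bigr).
\]
By Lemmas \ref{start} and \ref{step}, with the same values of $\gamma$ as in Section \ref{sec5}, we have $f_\mu\in\mathcal X_{\hat\rho}$. Expanding the product gives
\begin{equation}\label{fmu}
t^{-\ell(w')/2}f_\mu(w)=\sum_{p:\ p_0=w}\wt(p)\,e^{\operatorname{end}(p)}.
\end{equation}
In particular $f_\mu(1)=E_\mu$. We claim that
\begin{equation}\label{claim}
f_\mu(w)=E_\mu f_0(w)\qquad(w\in\tilde W).
\end{equation}

Neither side involves $c$. So take $c$ large and $\lambda\in P_c$ far from the walls. Then all walks of type $\mu$ with $p_0(0)=\lambda$ are confined and have no forced folds. For $t=1/q$, Proposition \ref{matrix} and Lemma \ref{cosets} show that the sum \eqref{fmu} is the same for all $w$ with $w(0)=\lambda$. Together with translation equivariance, this proves Eq.~\eqref{claim} for $t=1/q$. There are infinitely many admissible $q$, and the coefficients are rational functions of $t^{1/2}$. So the claim holds for all $t\in(0,1)$.

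Now take $w=1$ and $j>0$ in Eq.~\eqref{exchange}. By Eq.~\eqref{claim} we obtain
\[
0=(\hat T_j-t^{1/2})E_\mu=-t^{-1/2}\,\frac{1-te^{\alpha_j}}{1-e^{\alpha_j}}\,(E_\mu-s_jE_\mu).
\]
Hence $E_\mu$ is $W_0$-invariant.

For a walk starting at $1$, the element $p_l\pi$ is given by a subword of \eqref{red}, so $p_l\pi\le\tau_{\mu_-}$ in the Bruhat order. Its endpoint therefore lies in $\mu+Q$ and in the convex hull of $W_0\mu$. As $\tau_{\mu_-}$ is shortest in its coset, only the walk without folds ends at $\mu_-$, and its weight is $1$. This proves the triangularity of $E_\mu$. It follows that the $E_\mu$ form a basis of $\C[P]^{W_0}$.

Let $\xi\in\mathcal P_c$, $w\in\cA$ and $\lambda=w(0)$. Since $E_\mu$ is invariant, Eqs.~\eqref{msf} and \eqref{claim} give
\[
t^{-\ell(w')/2}\la f_\mu(w)\ra_\xi=\la E_\mu e^\lambda\ra_\xi=E_\mu(\xi)M_\lambda(\xi).
\]
By Lemma \ref{step}, the left side also equals
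\[
t^{-\ell(w')/2}\bigl(D_{i_1}^{\chi_1}\cdots D_{i_l}^{\chi_l}F\bigr)(w),\qquad F(w)=t^{\ell(w'\pi')/2}M_{w\pi(0)}(\xi).
\]
This is the sum over confined walks, and Theorem \ref{pieri} follows.

We turn to Theorem \ref{satake}. Part (i) is Lemma \ref{cosets}. Part (ii) follows by comparing Theorem \ref{pieri} with Proposition \ref{matrix}.

The nodes are distinct points of a fundamental alcove for $W_0\ltimes2\pi Q^\vee$, where $Q^\vee$ is the lattice dual to $P$. So restriction $\C[P]^{W_0}\to\mathcal C(\mathcal P_c)$ is surjective. By (ii), $\mathcal H$ is therefore the algebra of all operators that are diagonal in the basis $\{\Phi_\nu\}$. This is (iii).

For $T\in\mathcal H$ we have $(T\Phi_\nu)(\cE_0)=W_0(t)\,\mathcal S(T)(\xi_\nu)$. The condition defining $H_\mu$ is thus equivalent to $\mathcal S(H_\mu)=M^{(c)}_\mu$. For $\phi=\Phi_\nu$ the last formula in (iv) is Eq.~\eqref{sc} evaluated at $\xi_\nu$, and the general case follows by linearity. \qed

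\section{Proof of Theorems \ref{commute} (Commutativity) and \ref{spectrum} (Spectrum)}\label{sec8}

In this section $G$ is split, with cocharacter lattice $L$. Section \ref{sec5} applies to $G$ without change, with $P$ replaced by $L$. In particular $\cK\backslash\cG/\cG_0=P_c\cap L$, and for $\mu\in L\cap P^+$ the operator $T_{\fc,\mu}$ is given by Proposition \ref{matrix}.

\subsection{Proof of Theorem \ref{commute}}
Trivialize $\cE$ over $\mathcal O_\fp=K_\fp[[z]]$. For large $k$, the measure on $\Gr^\mu_\fp(\cE)$ depends on $S$ and $\cE$ only through the compact open subgroup that $\Lambda$ induces in $z^{-k}\fa/z^k\fa$. Any two such subgroups are commensurable, so the corresponding measures have bounded ratio. Since $K_\fp$ is a field of Laurent series over a finite extension of $\F$, one of these measures is the one computed in Proposition \ref{matrix}. Hence all of them are finite.

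For lattices $\fa$ at $\fp$ and $\fb$ at $\fp'$, let $\Gamma(\fa,\fb)$ be the module of sections of $\ad\cE$ over $U\setminus\{\fp,\fp'\}$ that lie in $\fa$ and in $\fb$. It is a reflexive $S$-module. Given $\fa_1\supset\fa_2$ and $\fb_1\supset\fb_2$, write $\Gamma_{ij}=\Gamma(\fa_i,\fb_j)$. There is an exact sequence
\begin{equation}\label{square}
0\to\Gamma_{22}\to\Gamma_{21}\oplus\Gamma_{12}\to\Gamma_{11}\to Z\to0 .
\end{equation}
The module $Z$ has finite length, because it is killed by powers of both $\fp$ and $\fp'$. Denote this length by $\bigl([\fa_1]-[\fa_2],[\fb_1]-[\fb_2]\bigr)$.

The order of $Z$ is the index of the image of $\Gamma_{12}$ in the image of $\Gamma_{11}$, inside $\fa_1/\fa_2$. So the length is additive in chains of lattices at $\fp'$, and by symmetry also at $\fp$. It extends to a bilinear form on formal differences of lattices.

Reflexive $S$-modules are maximal Cohen-Macaulay, and $S$ is Gorenstein. Applying $\operatorname{Hom}(-,S)$ to the sequence \eqref{square} therefore gives the corresponding sequence for the lattices dual under the Killing form, with last term $\operatorname{Ext}^2(Z,S)$. This has the same length as $Z$. Thus the bilinear form is unchanged when all lattices are replaced by their duals.

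Now let $\cE_1$ be a modification of $\cE$ at $\fp$, changing $\fa$ to $\fa'$. Let $\cE_2$ be a modification at $\fp'$, changing $\fb$ to $\fb'$. Together they determine a bundle $\cE_{12}$. The four lattices are self-dual, and duality interchanges $\fa+\fa'$ with $\fa\cap\fa'$. Hence
\[
\bigl([\fa+\fa']-[\fa\cap\fa'],[\fb]-[\fb']\bigr)=0 .
\]
The manifolds $\Gr^\mu_\fp(\cE)$ and $\Gr_\fp^\mu(\cE_2)$ coincide. Passing from $\cE$ to $\cE_2$ multiplies the product of the volumes of the two groups \eqref{Qpm} by $q^{-e}$, where
\[
e=\bigl([\fa]-[\fa\cap\fa']+[\fa+\fa']-[\fa'],[\fb]-[\fb']\bigr)=\bigl([\fa]-[\fa'],[\fb]-[\fb']\bigr).
\]
Consequently
\[
(T_{\fp',\mu'}T_{\fp,\mu}\phi)(\cE)=\iint\phi(\cE_{12})\,q^{e/2}\,dm_\cE(\cE_1)\,dm_\cE(\cE_2).
\]
The right side is symmetric in the two points. \qed

\subsection{Proof of Theorem \ref{spectrum}}
Here $\hat\alpha=\alpha^\vee$. The class group of $S$ is generated by $\fc$, so $S[1/y]$ is a principal ideal domain. A bundle over it reduces to a Borel subgroup, and is therefore trivial. So $\Bun_G=G(S[1/y])\backslash\cG/\cG_0$.

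The group $G(S[1/y])$ contains $\cK$ and the elements $y^\eta=z^{c\eta}x^{-\eta}$, $\eta\in L$. Conversely, if $\cE_\lambda\cong\cE_{\lambda'}$, then the proof of Lemma \ref{cosets} gives an element of $G(\F((y)))$ that maps $\lambda'$ to $\lambda$. Two points of an apartment in the same orbit are conjugate under the normalizer of the torus. Therefore
\begin{equation}\label{bun}
\Bun_G=L/(W_0\ltimes cL).
\end{equation}

We first show that $\Phi_\nu$ descends from $P_c\cap L$ to $\Bun_G$ when $\nu\in\hat P_c\cap L^*$. Two points of $P_c\cap L$ with the same image in $\Bun_G$ are related by a map $\lambda\mapsto w\lambda+c\eta$ that preserves $A_c$, with $w\in W_0$ and $\eta\in L$. For such a map, $\la\eta,\alpha^\vee\ra=\epsilon(w^{-1}\alpha)$ for all $\alpha\in R_0^+$. The product formula in Eq.~\eqref{msf} then gives
\[
\frac{C(\xi)\,e^{ic\la\xi,\eta\ra}}{C(w^{-1}\xi)}=e^{ic\la\xi,\eta\ra}\prod_{\alpha\in R_0^+}\bigl(-e^{i\theta(\la\xi,\alpha\ra)}\bigr)^{\la\eta,\alpha^\vee\ra}=e^{i\la\Xi(\xi)-2\pi\hat\rho,\eta\ra}.
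\]
The map $\Xi$ is $W_0$-equivariant, and $W_0$ acts trivially on $\hat P/Q^\vee$. By Eq.~\eqref{bethe}, the right side equals $e^{2\pi i\la\nu,\eta\ra}=1$ for every $\xi\in W_0\xi_\nu$. Summing over this orbit yields $M_{w\lambda+c\eta}(\xi_\nu)=M_\lambda(\xi_\nu)$.

Thus $\Phi_\nu$ is a function on $\Bun_G$. It is nonzero, since $\Phi_\nu(0)=W_0(t)$. By Proposition \ref{matrix} and Theorem \ref{pieri}, it is an eigenfunction of $T_{\fc,\mu}$ with eigenvalue $E_\mu(\xi_\nu)$.

Next we compare eigenvalues. The $E_\mu$ with $\mu\in L\cap P^+$ span $\C[L]^{W_0}$. So $\Phi_\nu$ and $\Phi_{\nu'}$ have the same eigenvalues at $\fc$ if and only if $\xi_{\nu'}=w\xi_\nu+2\pi\eta$ for some $(w,\eta)\in W_0\ltimes L^*$. Both nodes lie in the open alcove, so such a pair must belong to the stabilizer $\Omega$ of the alcove $\{0<\la\cdot,\alpha\ra<1,\ \alpha\in R_0^+\}$.

Let $h$ be the Coxeter number of $R_0$. All simple affine roots take the value $1/h$ at the point $\hat\rho/h$ of this alcove. So $\Omega$ fixes this point, that is, $w\hat\rho+h\eta=\hat\rho$. We also have $\theta(s+2\pi)=\theta(s)+2\pi$ and $\sum_{\alpha>0}\la\eta,\alpha\ra\alpha^\vee=h\eta$. For $(w,\eta)\in\Omega$ it follows that
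\[
\Xi(w\xi_\nu+2\pi\eta)=2\pi\bigl(w(\hat\rho+\nu)+(c+h)\eta\bigr)=2\pi(\hat\rho+w\nu+c\eta).
\]
Thus $w\xi_\nu+2\pi\eta=\xi_{w\nu+c\eta}$. Two points of $\hat P_c\cap L^*$ are conjugate under $W_0\ltimes cL^*$ exactly when they are related in this way by $\Omega$. So the systems of eigenvalues of the $\Phi_\nu$ correspond bijectively to the elements of
\begin{equation}\label{dual}
L^*/(W_0\ltimes cL^*).
\end{equation}
Via $\nu\mapsto\psi_\nu$, this is the set of conjugacy classes of homomorphisms $\Z/c\Z\to G^\vee$.

The finite groups $L/cL$ and $L^*/cL^*$ are dual, so $W_0$ has equally many orbits on them (cf.\ \cite{kt} for this equality and its context). The sets \eqref{bun} and \eqref{dual} therefore have the same size. We have thus found $|\Bun_G|$ eigenfunctions with distinct systems of eigenvalues at $\fc$. They form a basis, and the joint eigenspaces of the $T_{\fc,\mu}$ are lines. By Theorem \ref{commute}, every $T_{\fp,\mu}$ is a well-defined operator on this finite-dimensional space and preserves these lines. \qed

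\end{document}
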